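\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Central Invariants for the Drinfeld--Sokolov Hierarchies of All Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
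\maketitle

\begin{abstract}
Dubrovin, Liu and Zhang determined the Miura invariants of the Drinfeld--Sokolov bihamiltonian structures of untwisted affine Lie algebras. We remove the assumption that the algebra is untwisted. The hierarchy of type $X_N^{(r)}$, with $n$ fields, carries a semisimple Poisson pencil whose first bracket has $N-n$ nonlocal tails. In every twisted case all its central invariants equal $1/24$. We also prove that central invariants classify the deformations of such nonlocal pencils, so the invariants found are complete.
\end{abstract}

\section{Introduction}

A local bihamiltonian structure with a semisimple dispersionless limit is determined, up to Miura transformations, by that limit and by $n$ functions of one variable, its central invariants \cite{LZ,DLZ06}. Every choice of these functions occurs \cite{CPS}. Dubrovin, Liu and Zhang \cite{DLZ} found these data for the Drinfeld--Sokolov hierarchies \cite{DS} of untwisted affine Lie algebras. The limit is the flat pencil on the orbit space of the Weyl group, and the central invariants are $\frac1{48}\la\al_i^\vee,\al_i^\vee\ra$. Their calculation goes type by type and uses a computer for the exceptional algebras. Lorenzoni, Pedroni and Raimondo \cite{LPR} later showed that the relevant characteristic polynomial can be read off before the reduction.

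The twisted types were left out for a reason: by \cite[\S9]{DLZ}, the simplest equation of type $A_2^{(2)}$ has only one local Hamiltonian structure. However, this equation has long been known to possess a nonlocal second structure \cite{FO}. This suggests enlarging the class of pencils.

We extend the theorem of \cite{DLZ} to all affine Lie algebras. For each twisted type we construct a pencil in which one bracket is the local bracket of Drinfeld and Sokolov and the other is weakly nonlocal in the sense of \cite{MN}. We describe its dispersionless limit and prove that it is semisimple. We then compute the central invariants, by an argument that also covers the untwisted types and needs no computer. Although the twisted Dynkin diagrams are not simply laced, all the invariants are equal to $1/24$, the value that characterizes hierarchies of topological type.

To know that these invariants are complete, one needs a classification theorem for nonlocal pencils. The closest result is that of Lorenzoni, Shadrin and Vitolo \cite{LSV}. It concerns the special tails which reciprocal transformations produce from local brackets, and the twisted pencils are not of that kind (Remark \ref{notloc}). We prove the classification, including existence, for semisimple pencils with one local bracket and any number of tails.

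Several of our tools come from earlier work. The description of nonlocal brackets by submanifolds is due to Ferapontov \cite{F}, and Strachan \cite{St} used it for submanifolds of Frobenius manifolds. Nonlocal odd variables are used as in \cite{LV,LSV}, and the complex depending on the parameter of the pencil comes from \cite{LZ13,CPS}. The proof of semisimplicity imitates the proof that the Lyashko--Looijenga map is finite \cite{Lo}.

Section \ref{s2} defines the nonlocal pencils and their central invariants, and Section \ref{s3} recalls the Drinfeld--Sokolov reduction. The main results are formulated in Section \ref{s4} and proved in Sections \ref{s5}--\ref{s7}. Section \ref{s8} contains concluding remarks.

\section{Central invariants of semisimple nonlocal pencils}\label{s2}

We work over $\C$ and write $\p=\p_x$. Differential polynomials and pseudodifferential operators are graded by $\deg\p=1$. Their coefficients are germs of holomorphic functions, and in a series in $\e$ the domain of a germ may depend on the order. Summation over repeated Greek indices is assumed. A \emph{Miura transformation} is a change $u\mapsto u+\sum_{k\ge1}\e^kX_k$ with $\deg X_k=k$. A \emph{local deformation} of a Poisson operator $P$ of hydrodynamic type is a Poisson operator $P+\sum_{k\geq1}\e^kP^{[k]}$, where $P^{[k]}$ is a differential operator of degree $k+1$.

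Let $\tilde\Pi$ be such an operator in variables $u^1,\dots,u^n,t^1,\dots,t^m$, and suppose that the $tt$-block of its metric is invertible. Its \emph{Dirac reduction} to $t=0$ is the Poisson operator \cite{DKV}
\begin{equation}\label{dirac}
\tilde\Pi^{\rm red}=\bigl(\tilde\Pi^{uu}-\tilde\Pi^{ut}(\tilde\Pi^{tt})^{-1}\tilde\Pi^{tu}\bigr)\big|_{t\equiv0}.
\end{equation}
A coordinate change or Miura transformation preserving $t=0$ has a block triangular linearization there. Hence it acts on $\tilde\Pi^{\rm red}$ through its restriction to $t=0$.

Let $u_0$ be a point whose coordinates $u_0^i$ are nonzero and pairwise distinct. Let $f^i$ and $w^i_\al$ be germs at $u_0$, with $f^i(u_0)\ne0$. Assume that the columns $W_\al=(w^i_\al u^i_x)_{i=1}^n$, $\al=1,\dots,m$, are linearly independent over $\C$, and that the contravariant metric
\begin{equation}\label{amb}
\tilde g_z=\sum_i\frac{(u^i-z)f^i}{(1+t^\al w^i_\al)^2}\,\p_{u^i}^2-z\sum_\al\p_{t^\al}^2
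\end{equation}
is flat for generic $z$. The contravariant Christoffel symbols of a diagonal metric $(g^A)$ are combinations of $\p_Cg^A$ and $g^A\p_A\log g^B$ with $A\ne B$, so here they are linear in $z$. Thus \eqref{amb} defines a local pencil $\tilde P_z=\tilde P_2-z\tilde P_1$. The $t$-rows and $t$-columns of $\tilde P_2$ vanish, and on $t=0$
\begin{equation}\label{block}
\tilde P_z=\begin{pmatrix}g_z\p+\Gamma_zu_x&-zW\\ zW^T&-z\p\end{pmatrix},\qquad g_z^{ij}=(u^i-z)f^i\delta^{ij}.
\end{equation}
Its reduction is
\begin{equation}\label{fer}
P_z=P_2-zP_1=g_z\p+\Gamma_zu_x-z\,W_\al\p^{-1}W_\al^T .
\end{equation}
We call \eqref{fer} a \emph{semisimple Ferapontov pencil} with tails $W_\al$ and canonical coordinates $u^i$.

Geometrically, \eqref{amb} is a flat metric in tubular coordinates around a submanifold. This submanifold has induced metric $g_z$ and a parallel orthonormal normal frame with Weingarten operators $\sqrt{-z}\,{\rm diag}(w^i_\al)$. By \cite{F}, the existence of such a submanifold is exactly the condition for \eqref{fer} to be Poisson. We use the same description for the dispersive brackets.

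\begin{defn}\label{def}
A \emph{deformation} of \eqref{fer} is a pair $\Pi_a=P_a+\sum_{k\ge1}\e^kP_a^{[k]}$, $a=1,2$, of pseudodifferential operators with $\deg P_a^{[k]}=k+1$, such that
\begin{itemize}
\item[(i)] $\Pi_2$ is local;
\item[(ii)] for each $z\notin\{0,u_0^1,\dots,u_0^n\}$, the operator $\Pi_z=\Pi_2-z\Pi_1$ is the Dirac reduction of some local deformation of $\tilde P_z$.
\end{itemize}
\end{defn}

No relation is required between the local deformations for different $z$. For $m=0$ this is the class of \cite{DLZ}.

Put all derivatives of $u$ equal to zero in an operator and replace $\p$ by $p$. The result is its \emph{symbol}, and this operation is multiplicative. Let $\pi_z$ be the symbol of $\Pi_z$. Then $\det(\pi_z/p)$ is a series in $q=\e p$, even by skew-symmetry. A Miura transformation multiplies it by a unit. Following \cite{DLZ,LPR}, we define the \emph{central invariants} $c_i$ by expanding its roots:
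\begin{equation}\label{ci}
z=u^i+3c_if^iq^2+O(q^4),\qquad i=1,\dots,n.
\end{equation}

\section{The Drinfeld--Sokolov reduction}\label{s3}

Let $\g$ be a simple Lie algebra of rank $N$, with Cartan subalgebra $\h$, Borel subalgebra $\h\oplus\n$ and root system $\Phi$. Normalize the invariant form so that long roots have square length $2$, and let $G$ be the induced form on $\h^*$. Let $I$ be the sum of the negative Weyl generators. Include it in the standard principal $sl_2$-triple, with positive element $I_+$, and put $V=\ker\ad I_+$. We use the following facts from \cite{DS}; see also \cite[\S\S4,5]{DLZ}.

Every operator $\e\p+I+b$ with $b\in\h\oplus\n$ is brought to the form $\e\p+I+y$, $y\in V$, by a unique gauge transformation from $\exp\n$. For $b=\xi\in\h$ this gives the Miura map $\xi\mapsto y$. At $\e=0$ it identifies $V$ with the orbit space of the Weyl group, and graded linear coordinates $y_a$ on $V$ become basic invariants of degrees $d_a$. The second Drinfeld--Sokolov bracket on $V$ is
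\begin{equation}\label{miura}
\Pi^{\g}=-\ell\,G\p\,\ell^\dagger,
\end{equation}
where $\ell$ is the linearization of the Miura map. Its metric $g$ is the image of $-G$. Give $y_a$ weight $d_a$ and $\e\p$ weight $1$. Then the $(a,b)$ entry of $\e\Pi^\g$ is polynomial of weight $d_a+d_b-1$, and each of its monomials contains a derivative.

Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$, with eigenspaces $\g_j$, $j\in\mathbb Z/r$, and let $n$ be the rank of $\g_0$. Everything above is $\sigma$-equivariant. Write $V=V_0\oplus V_\perp$, where $V_j=V\cap\g_j$ and $V_\perp=\bigoplus_{j\ne0}V_j$. Let $E\in V_1$ be a highest weight vector of the $\g_0$-module $\g_1$. The hierarchy of type $X_N^{(r)}$ has the Lax operator
\begin{equation}\label{lax}
\mathcal L=\e\p+I+v-\lm E,\qquad v\in V_0 .
\end{equation}
Its Hamiltonian structure is $\Pi^{\g_0}$, taken with the restricted invariant form. Its Hamiltonians are the coefficients of the integral of a formal diagonalization of $\mathcal L$ at $\lm=\infty$.

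For $\lm\ne0$ the element $I-\lm E$ is regular semisimple \cite[\S14.3]{K}. The coordinate along $E$ has weight $h$, the Coxeter number of $X_N^{(r)}$, and $|\Phi|=nrh$. In the twisted cases the weights are as follows.
\[
\begin{array}{l|c|l|l|c}
\text{type}&\g_0&d_a\text{ on }V_0&d_a\text{ on }V_\perp&h\\\hline
A_{2n}^{(2)}&B_n&2,4,\dots,2n&3,5,\dots,2n+1&2n+1\\
A_{2n-1}^{(2)},\ n\ge2&C_n&2,4,\dots,2n&3,5,\dots,2n-1&2n-1\\
D_{n+1}^{(2)},\ n\ge2&B_n&2,4,\dots,2n&n+1&n+1\\
E_6^{(2)}&F_4&2,6,8,12&5,9&9\\
D_4^{(3)}&G_2&2,6&4,4&4
\end{array}
\]

\section{Formulation of main results}\label{s4}

Put $S_\lm=V_0-\lm E\subset V$ and $z=\lm^r$. Let $\Pi_z$ be the Dirac reduction of $\Pi^\g$ to $S_\lm$, written in the variable $v$. For $r=1$ there are no constraints, and $\Pi_z$ is the pencil studied in \cite{DLZ}. The discriminant $\prod_{\beta\in\Phi}\beta(\xi)$ is $\sigma$-invariant, so its value at $v-\lm E$ is a polynomial $\Delta(v,z)$.

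\begin{theorem}\label{A}
For every affine type $X_N^{(r)}$ the following holds near a generic point $v$.
\begin{itemize}
\item[(i)] $\Pi_z=\Pi_2-z\Pi_1$, where $\Pi_2=\Pi^{\g_0}$ and $\Pi_1$ is the sum of a local operator and $N-n$ terms $\hat W_\al\p^{-1}\hat W_\al^T$.
\item[(ii)] $\Pi_z$ is a deformation of a semisimple Ferapontov pencil with $N-n$ tails. The canonical coordinates $u^1,\dots,u^n$ are the roots of $\Delta(v,z)$, and $g_z$ is the metric induced on the slice $S_\lm$ of the orbit space.
\item[(iii)] The Drinfeld--Sokolov Hamiltonians are the coefficients of the expansions at $\lm=\infty$ of Casimirs of $\Pi_z$. Thus the hierarchy is bihamiltonian.
\end{itemize}
\end{theorem}

At $z=u^i$ exactly one positive root of $\g$ vanishes on a preimage $\xi\in\h$ of $v-\lm E$. Denote it by $\beta_i$. Its length does not depend on the choice of the preimage.

\begin{theorem}\label{B}
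For every affine type, the central invariants of $\Pi_z$ are
\[
c_i=\frac1{48}\la\beta_i^\vee,\beta_i^\vee\ra,\qquad i=1,\dots,n .
\]
In particular, $c_1=\dots=c_n=\frac1{24}$ for $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$.
\end{theorem}

For $r=1$ this is the formula of \cite{DLZ}. Indeed, the number of roots of a given length is $h$ times the number of simple roots of that length, and this gives the degree in $z$ of the corresponding factor of $\Del ta$.

\begin{theorem}\label{C}
Fix a semisimple Ferapontov pencil \eqref{fer}. For any deformation, $c_i$ depends only on $u^i$. Two deformations are related by a Miura transformation if and only if their central invariants coincide. Every collection of germs $c_1(u^1),\dots,c_n(u^n)$ occurs.
\end{theorem}

For $m=0$ this is the theorem of \cite{LZ,DLZ06,CPS}. Together, the three theorems show that each twisted Drinfeld--Sokolov pencil is, up to Miura transformations, the unique deformation of its dispersionless limit with all central invariants $1/24$.

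\section{The pencil and its dispersionless limit}\label{s5}

In this section we prove Theorem \ref{A}.

\begin{lem}\label{LL}
The polynomial $\Delta(v,z)$ has degree $n$ in $z$ and a constant leading coefficient. Near a generic $v$ its roots are nonzero, distinct, and form a coordinate system.
\end{lem}

\begin{proof}
The first claim holds because $\Delta$ has weight $nrh$, $z$ has weight $rh$, and $\Delta(0,z)\not\equiv0$.

Suppose that all roots vanish at some $v$. A preimage $\xi(\lm)$ of $v-\lm E$ is then unramified over $\C^*$, has finite monodromy, and is bounded near $0$. Moreover $\lm^{-1/h}\xi(\lm)$ tends to a regular vector as $\lm\to\infty$. So each $\beta(\xi(\lm))$ is a polynomial in a root of $\lm$, has no zero in $\C^*$, and grows like $\lm^{1/h}$. It is therefore a multiple of $\lm^{1/h}$. Hence $\xi(0)=0$ and $v=0$.

The map sending $v\in V_0$ to the $n$ lower coefficients of $\Delta$ is thus weighted homogeneous with zero fibre $\{0\}$. Such a map is finite and surjective, which proves the second claim.
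\end{proof}

From now on we work near such a generic point. Split $\Pi^\g|_{S_\lm}$ into blocks according to $V=V_0\oplus V_\perp$.

\begin{lem}\label{frame}
Let $r>1$. Then $\Pi^{00}=\Pi^{\g_0}-zA$, where $A$ is local and independent of $\lm$. For $\lm\ne0$ there is an invertible series $R$ of matrix differential operators such that
\[
R\,\Pi^{\perp\perp}R^\dagger=\p\cdot{\rm Id},\qquad \Pi^{0\perp}R^\dagger=\sqrt{-z}\,K,
\]
with $K$ independent of $\lm$.
\end{lem}

\begin{proof}
Let $y_a$ be a coordinate on $V_{j_a}$. By homogeneity and equivariance, $\lm^k$ can occur in the $(a,b)$ entry only if
\[
kh\le d_a+d_b-2,\qquad k\equiv j_a+j_b\pmod r .
\]
At $\lm=0$ we may take $\xi\in\h\cap\g_0$. Then $\ell$ is block diagonal with respect to the eigenspaces of $\sigma$. It is invertible as a series in $\e$, because $\Delta(v,0)\ne0$. By \eqref{miura}, at $\lm=0$ we have $\Pi^{00}=\Pi^{\g_0}$, and the inverse of the $\perp$-block of $\ell$ turns $\Pi^{\perp\perp}$ into a constant multiple of $\p$ by an invertible matrix.

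Let $r=2$. The table shows that $d_a\le2h-2$ on $V_0$ and $d_a\le h$ on $V_\perp$. Hence $\Pi^{00}$ contains only $\lm^0$ and $\lm^2$, the block $\Pi^{0\perp}$ is proportional to $\lm$, and $\Pi^{\perp\perp}$ does not depend on $\lm$. This proves the lemma for $r=2$.

Let $r=3$. The same restrictions show that $\Pi^{00}$ does not depend on $\lm$. After applying the inverse of the $\perp$-block of $\ell$ and rescaling, they give
\[
\Pi^{\perp\perp}=\begin{pmatrix}0&\p\\ \p&\lm B\end{pmatrix},\qquad \Pi^{0\perp}=(\lm C_1,\ \lm^2C_2).
\]
Since $B$ is skew-adjoint, $B(1)=b_x$ for some $b$. The operator $B-b\p-\p\circ b$ is skew-adjoint and kills $1$, so it equals $\p B'\p$ with $B'$ skew-adjoint. Thus $B=F\p+\p F^\dagger$ with $F=b+\frac12\p B'$. The matrix
\[
\begin{pmatrix}\lm^{1/2}&0\\0&\lm^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\-\lm F&1\end{pmatrix}
\]
removes $B$ and turns $\Pi^{0\perp}$ into $\lm^{3/2}(C_1,\ C_2-C_1F^\dagger)$. A constant change of basis finishes the proof.
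\end{proof}

The proof also shows that the block $g^{\perp\perp}$ of the metric is invertible for all $\lm$. By \eqref{dirac},
\begin{equation}\label{pencil}
\Pi_z=\Pi^{\g_0}-z\,(A+K\p^{-1}K^\dagger).
\end{equation}
Apply the columns of $K$ to the constant $1$ and call the results $\hat W_\al$. Then $K\p^{-1}K^\dagger-\hat W_\al\p^{-1}\hat W_\al^T$ is local, which proves (i). For $r=1$, linearity in $z$ follows from the bound $kh\le 2h-2$.

The metric $g_z=g_2-zg_1$ of \eqref{pencil} is the induced one. For ambient covectors $\omega,\omega'$ restricted to $S_\lm$,
\begin{equation}\label{schur}
g_z(\omega,\omega')=g(\omega,\omega')-g(\omega,dy_\perp)\,(g^{\perp\perp})^{-1}g(dy_\perp,\omega').
\end{equation}
Since $u^i$ is a simple nonzero root of $\Delta$, the point $v-\lm E$ with $z=u^i$ is a smooth point of the discriminant. Near it $\phi=\beta_i(\xi)^2$ is a holomorphic function on $V$, and its restriction to the slices is $\phi=a\cdot(u^i-z)$ with $a\ne0$.

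\begin{lem}\label{diag}
In the coordinates $u^i$ we have $g_z^{ij}=(u^i-z)f^i\delta^{ij}$. At $z=u^i$,
\begin{equation}\label{af}
af^i=-4\la\beta_i,\beta_i\ra .
\end{equation}
\end{lem}

\begin{proof}
Complete $\phi$ to a coordinate system by linear forms orthogonal to $\beta_i$. In these coordinates $g$ is the sum of $-4\la\beta_i,\beta_i\ra\phi\,\p_\phi^2$ and a constant metric in the other variables. By \eqref{schur},
\[
g_z(d\phi,\cdot)=O(\phi),\qquad g_z(d\phi,d\phi)=-4\la\beta_i,\beta_i\ra\phi+O(\phi^2).
\]
The first relation says that $du^i$ lies in the kernel of $g_2-u^ig_1$. As the $u^i$ are distinct, both metrics are diagonal and have the stated form. The second relation then gives \eqref{af}.
\end{proof}

At $\e=0$ the rows of $R$ are conormal fields along $S_\lm$. A Poisson operator of hydrodynamic type sends a covector field to its covariant $x$-derivative, with the index raised. So Lemma \ref{frame} says that these fields form a parallel orthonormal frame of the normal bundle. Their Weingarten operators are $\sqrt{-z}\,w_\al$, where
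\[
w_\al u_x=W_\al:=\hat W_\al|_{\e=0}.
\]
The $w_\al$ do not depend on $z$ and are self-adjoint for every $g_z$, so they are diagonal. In tubular coordinates around $S_\lm$ the metric $g$ therefore takes the form \eqref{amb}, and $\Pi^\g$ becomes a local deformation of $\tilde P_z$. The next lemma completes the proof of (ii).

\begin{lem}
For $r>1$ the $W_\al$ are linearly independent over $\C$.
\end{lem}

\begin{proof}
Let $Z\subset\h$ be the preimage of $V_0+\C E$. It is a cone and a complete intersection. By Lemma \ref{LL} the polynomial $\Delta(v,\lm^r)$ has no multiple factors. Hence $V_0+\C E$ meets the discriminant transversally outside codimension two, and $Z$ is smooth in codimension one. By Serre's criterion $Z$ is normal, and being connected it is irreducible. It is invariant under the Weyl group, so it spans $\h$.

A linear relation among the $W_\al$ would give a constant normal vector. Some linear form $\gamma\ne0$ on $\h$ would then be constant on an open part of the preimage of $S_\lm$. By scaling, $\gamma^h={\rm const}\cdot\lm$ on $Z$. Hence $(s\gamma)^h=\gamma^h$ on $Z$ for every $s$ in the Weyl group. Since $Z$ is irreducible and spans $\h$, the form $s\gamma$ is proportional to $\gamma$. This contradicts the irreducibility of $\h$, as $N\ge2$.
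\end{proof}

To prove (iii), invert the Miura map as a series in $\e$ near a regular point. By \eqref{miura} the components of $\int\xi\,dx$ are Casimirs of $\Pi^\g$. Let $(\psi,\psi_\perp)$ be the gradient of one of them on $S_\lm$. Eliminating $\psi_\perp$ from $\Pi^\g(\psi,\psi_\perp)=0$ gives $\Pi_z\psi=0$, with the integration constants in $\p^{-1}$ determined by $\psi_\perp$.

For regular $\xi$ the operator $\e\p+I+\xi$ is formally gauge equivalent to $\e\p+\xi$. So $\xi(v-\lm E)$ is a formal diagonalization of \eqref{lax}. Such a diagonalization is unique up to the Weyl group and total derivatives. Expanding at $\lm=\infty$ gives (iii), and Theorem \ref{A} is proved. \hfill$\square$

\begin{rem}\label{notloc}
A reciprocal transformation of a local bracket has nonlocal part of the shape $Y\p^{-1}u_x^T+u_x\p^{-1}Y^T$ \cite{LSV}. For \eqref{fer} with $m>0$ this would force $u_x$ to lie in the span of the $W_\al$. By the proof of Lemma \ref{frame}, the span of the $w_\al$ has a homogeneous basis of weight $-1-h$ for $r=2$, and of weights $-1-h$, $-1-2h$ for $r=3$. It does not contain the identity. So no reciprocal transformation makes a twisted pencil local.
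\end{rem}

\section{Computation of the central invariants}\label{s6}

The following formula is an explicit version of the characteristic polynomial considered in \cite{LPR}.

\begin{lem}\label{det}
The symbol $\pi^\g$ of $\Pi^\g$ satisfies
\[
\det(\pi^\g/p)={\rm const}\cdot\prod_{\beta>0}\bigl(\beta(\xi)^2-q^2\bigr),\qquad{\rm const}\ne0 .
\]
\end{lem}

\begin{proof}
Let $\ell(\xi,q)$ be the symbol of $\ell$. A vector $\chi\in\h$ lies in its kernel exactly when $\chi e^{px}$ is tangent to the gauge orbit of the constant loop $\xi$. This means that $\chi=(q+\ad(I+\xi))s$ for some $s\in\n$.

The map $s\mapsto(q+\ad(I+\xi))s$ is injective on $\n$, because $\ad I$ is. Its $\n$-component is triangular, with diagonal entries $q+\beta(\xi)$, $\beta>0$. Hence $\det\ell(\xi,q)$ vanishes on each hyperplane $q+\beta(\xi)=0$. It is a nonzero homogeneous polynomial of degree $\sum(d_a-1)=|\Phi|/2$, so it is a constant times $\prod_{\beta>0}(q+\beta(\xi))$. Now apply \eqref{miura}.
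\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{dirac}, $\det\pi_z=\det\pi^\g/\det\pi^{\perp\perp}$, and $\det(\pi^{\perp\perp}/p)$ is a unit. By Lemma \ref{det}, the characteristic equation near $z=u^i$ is $\phi=q^2$. By \eqref{af} its root is
\[
z=u^i+\frac{f^i}{4\la\beta_i,\beta_i\ra}\,q^2+O(q^4).
\]
Comparison with \eqref{ci} gives
\[
c_i=\frac1{12\la\beta_i,\beta_i\ra}=\frac1{48}\la\beta_i^\vee,\beta_i^\vee\ra .
\]
For $r>1$ the algebra $\g$ is simply laced, so $c_i=1/24$.
\end{proof}

\begin{exa}
For $A_2^{(2)}$, use the scalar Lax operator $\e^3\p^3+\e v\p+\frac12\e v_x-\lm$. Then
\begin{align*}
&\Pi_2=2\e^2\p^3+2v\p+v_x,\qquad \Pi_1=-54\,\p\,B^{-1}\p,\\
&B=\e^4\p^5+5\e^2v\p^3+\tfrac{15}2\e^2v_x\p^2+(\tfrac92\e^2v_{xx}+4v^2)\p+\e^2v_{xxx}+4vv_x .
\end{align*}
The characteristic root is
\[
z=-\tfrac1{27}(v+q^2)^2(4v+q^2)=-\tfrac4{27}v^3-\tfrac13v^2q^2+\dots
\]
In the canonical coordinate $u=-\frac4{27}v^3$ the first metric is $f=-\frac83v^2$, and \eqref{ci} gives $c=1/24$.
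\end{exa}

\section{Completeness of the central invariants}\label{s7}

We now prove Theorem \ref{C}. We first identify the complex that governs deformations, then compute its cohomology locally in $z$, and finally glue over the $z$-sphere.

\subsection{The deformation complex}

Let $\hat{\mathcal A}$ be the algebra of differential polynomials in $(u,t)$ and in the conjugate odd variables $(\theta,\rho)$. The quotient $\cF=\hat{\mathcal A}/\p\hat{\mathcal A}$ is the space of local multivectors \cite{G,LZ13}. An upper index will count odd variables, and a lower index will denote the degree. The Schouten bracket with $\tilde P_z$ is $d_z\int a=\int D_za$. Here $D_z=D_2-zD_1$ is an odd derivation which commutes with $\p$ and satisfies $D_z^2=0$ and $D_z(u,t)=\tilde P_z(\theta,\rho)$.

Since $D_2t^\al=0$, the differential ideal generated by all $t^\al$ and $D_1t^\al$ is preserved by $D_1$ and $D_2$. Let $\cB$ be the quotient by this ideal, and put $\cG=\cB/\p\cB$. By \eqref{block}, $\cB$ is generated by $u$, $\theta$, their derivatives, and the undifferentiated $\rho_\al$, with
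\[
\p\rho_\al=W_\al^T\theta .
\]
Inspection of the highest derivatives shows that $\p$ is injective on $\cB$ in positive degree.

Suppose that two local deformations of $\tilde P_z$ agree modulo $\e^k$ and differ by $\tilde Q$ at order $k$. Then $d_z\tilde Q=0$. By \eqref{dirac} and \eqref{block}, their reductions differ at order $k$ by
\[
T^\dagger\tilde Q\,T,\qquad T=\begin{pmatrix}1\\ \p^{-1}W^T\end{pmatrix}.
\]
This operator depends only on the class $Q\in\cG^2_{k+1}$ of $\tilde Q$. We denote it by $\kappa Q$. The map $\kappa$ does not depend on $z$. After integration by parts,
\begin{align}
Q&=\int\bigl(\tfrac12\theta^TA\theta+\theta^TY^\al\rho_\al+\tfrac12a^{\al\beta}\rho_\al\rho_\beta\bigr),\label{Q}\\
\kappa Q&=A+Y^\al\p^{-1}W_\al^T+W_\al\p^{-1}(Y^{\al})^T-W_\al\p^{-1}a^{\al\beta}\p^{-1}W_\beta^T ,\notag
\end{align}
where $A$ is a skew-adjoint differential operator and $a^{\al\beta}=-a^{\beta\al}$.

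\begin{lem}\label{inj}
The map $\kappa$ is injective on $\cG^2_{k+1}$ for $k\ge1$. If $a^{\al\beta}=0$ in \eqref{Q} and $\kappa Q$ is local, then all $Y^\al$ vanish.
\end{lem}

\begin{proof}
Total derivatives in $a^{\al\beta}$ can be absorbed into $Y^\al$. So we may assume that $a^{\al\beta}=\sum_jC_j^{\al\beta}a_j$, with constant skew matrices $C_j$ and with $a_j$ linearly independent modulo total derivatives. The variational derivatives of the $a_j$ are then independent. So the $a_j$ remain independent modulo derivatives in the field of fractions of differential polynomials. By the Ostrowski--Kolchin theorem, we can adjoin algebraically independent primitives $b_j$ of the $a_j$ without adding constants.

We have $\p^{-1}a_j\p^{-1}=b_j\p^{-1}-\p^{-1}b_j$. Hence the nonlocal part of $\kappa Q$ is
\[
\bar Y^\al\p^{-1}W_\al^T+W_\al\p^{-1}(\bar Y^\al)^T,\qquad \bar Y^\beta=Y^\beta-\sum_jb_jC_j^{\al\beta}W_\al .
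\]
The map $X\otimes X'\mapsto X\p^{-1}X'^T$ is injective on tensor products over $\C$, by the Wronskian criterion. So if $\kappa Q$ is local, each $\bar Y^\beta$ is a constant combination of the $W_\al$. The coefficients of the $b_j$ give $C_j=0$. Since $\deg Y^\beta=k+1>1$, we also get $Y^\beta=0$. Then $\kappa Q=A$, and both claims follow.
\end{proof}

\subsection{Local cohomology}

We let coefficients depend holomorphically on $z$. To pass from $\cB$ to $\cG$ we use the following argument. If $\int a$ is closed and has positive degree, then $D_za=\p b$, where $b$ has the same degree as $a$ and $D_zb=0$. If $b=D_zb'$, then $a-\p b'$ is closed in $\cB$. If this element is exact, so is $\int a$.

\begin{lem}\label{away}
Let $U$ be a small ball centred at $u_0$. Let $\Omega\subset\mathbb P^1$ be an open set containing no value of any $u^i$ on $U$. With coefficients holomorphic on $U\times\Omega$, the complex $(\cG,d_z)$ is exact in positive degrees. The same holds for $(\cF,d_z)$ on a small ball in the variables $(u,t)$, provided that also $0\notin\Omega$. If $\infty\in\Omega$, the differential is understood to be divided by $z-u_0^1$.
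\end{lem}

\begin{proof}
Since $g_z$ is invertible, we may replace the generators $\p^{s+1}\theta_i$ of $\cB$, $s\ge0$, by $D_z\p^su^i$.

For $z\ne0,\infty$, the odd variables conjugate to flat coordinates of $\tilde g_z$ are $D_z$-closed. They are the linear combinations of $(\theta,\rho)$ that are horizontal for the Levi-Civita connection of $\tilde g_z$ along $t=0$. By \eqref{amb}, the coefficients of this connection in the $u$-directions are holomorphic on all of $U\times\Omega$, including $z=0$ and $z=\infty$. Normalizing at $u_0$, we obtain closed generators $\vartheta_1,\dots,\vartheta_{n+m}$ that replace $(\theta,\rho)$ and are holomorphic on $U\times\Omega$.

In these generators $\cB$ is the de Rham complex of the jet space of $U$, tensored with the exterior algebra on the $\vartheta_a$. The radial homotopy shows that its cohomology lies in degree zero. This proves the claim for $\cG$. The same proof applies to $\cF$, where it is Getzler's argument \cite{G}.
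\end{proof}

Next consider germs at $(u,z)=(u_0,u_0^i)$. Put $u^i-z=\tau^2$. In the coordinates $\tau$, $u^j$ ($j\ne i$), $t$, the metric \eqref{amb} is holomorphic, nondegenerate, flat, and invariant under $\tau\mapsto-\tau$. Choose orthonormal flat coordinates $\xi_1,\dots,\xi_{n+m}$, holomorphic in $z$, in which this involution only changes the sign of $\xi_1$. Then $L=\xi_1^2,\xi_2,\dots,\xi_{n+m}$ are coordinates in the $(u,t)$-space, and
\begin{equation}\label{vir}
\tilde P_z=(4L\p+2L_x)\oplus\p\oplus\dots\oplus\p .
\end{equation}
On $t=0$ we have $L=4(u^i-z)/f^i+O((u^i-z)^2)$. We may assume that $L,\xi_2,\dots,\xi_n$ restrict to coordinates on $t=0$.

Let $\eta,\vartheta_2,\dots,\vartheta_{n+m}$ be the conjugate odd variables. For $Q\in\cG^2_3$ let $\hat Q$ be the coefficient of $p^3$ in the symbol of $\kappa Q$, and put
\[
c_i(Q)=\frac{\hat Q^{ii}}{3(f^i)^2}\Big|_{z=u^i}.
\]
If two deformations agree modulo $\e^2$ and differ by $\kappa Q$ at order $2$, then their central invariants differ by $c_i(Q)$, by \eqref{ci}. For a coboundary we have $c_i(Q)=0$, because $\tilde g_z(du^i,\cdot)=0$ at $z=u^i$. For $Q=24c(z)\int\eta\,\eta_{xxx}$ we have $c_i(Q)=c(u^i)$.

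\begin{lem}\label{near}
Let $Q\in\cG^2_{k+1}$, $k\ge1$, be a closed germ at $(u_0,u_0^i)$. If $k\ne2$, then $Q$ is exact. If $k=2$, it is cohomologous to $24c(z)\int\eta\,\eta_{xxx}$ for some germ $c(z)$.
\end{lem}

\begin{proof}
Write $t=0$ as $\xi_a=F_a(L,\xi_2,\dots,\xi_n)$ for $a>n$. Since $z\neq0$, the relations defining $\cB$ become these equations together with $\p\vartheta_a=D_zF_a$. So, as an algebra with the differential $D_z$, $\cB$ has three independent groups of generators:
\begin{itemize}
\item the $\vartheta_a$ with $a>n$, which are closed;
\item $\xi_j,\vartheta_j$ ($2\le j\le n$) and their derivatives, with $D_z\xi_j=\p\vartheta_j$ and $D_z\vartheta_j=0$;
\item $L,\eta$ and their derivatives, with $D_zL=4L\eta_x+2L_x\eta$ and $D_z\eta=2\eta\eta_x$.
\end{itemize}
The radial homotopy contracts the second group to the exterior algebra on the undifferentiated $\vartheta_j$.

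For the third group we use the Gelfand--Fuks homotopy. The anticommutator of $D_z$ with $\frac12\,\p/\p\eta_x$ is the grading in which $\p^sL$ has weight $s+2$ and $\p^s\eta$ has weight $s-1$. Division by a nonzero weight preserves convergence, so only weight zero contributes. That part is spanned by $1,\eta_x,\eta\eta_{xx},\eta\eta_x\eta_{xx}$, and $D_z\eta_x=2\eta\eta_{xx}$.

Thus, in positive degree, the cohomology of $\cB$ with at most three odd variables is generated over the germs in $z$ by $\eta\eta_x\eta_{xx}$. Finally,
\[
D_z(\eta\,\eta_{xxx})=-2\p(\eta\eta_x\eta_{xx}).
\]
The passage from $\cB$ to $\cG$ described above now gives the lemma.
\end{proof}

\subsection{Uniqueness}

We use the following form of Cauchy's formula. Let $D$ be a union of disjoint discs, and let $\Omega\subset\mathbb P^1$ be the complement of smaller concentric closed discs. Every function holomorphic on $D\cap\Omega$ is a difference $J_+-J_-$, where $J_+$ is holomorphic on $D$, and $J_-$ is holomorphic on $\Omega$ and vanishes at $\infty$. We apply this to the coefficients of densities.

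\begin{prop}\label{glob}
Let $Q_z=Q_2-zQ_1\in\cG^2_{k+1}$, $k\ge1$, be $d_z$-closed for all $z$, and let $\kappa Q_2$ be local. If $k=2$, assume that all $c_i(Q_z)$ vanish. Then $Q_z=d_z\int X^T\theta$ for a column $X$ of differential polynomials of degree $k$, independent of $z$.
\end{prop}

\begin{proof}
By Lemma \ref{near}, $Q_z=d_zZ_+(z)$ on a union $D$ of small discs centred at the $u_0^i$. Shrink the ball $U$ so that the values of the $u^i$ lie in the smaller discs. By Lemma \ref{away}, $Q_z=d_zZ_-(z)$ on $\Omega$, and $Z_+-Z_-=d_z(J_+-J_-)$ on $D\cap\Omega$. The element $Z_+-d_zJ_+=Z_--d_zJ_-$ is holomorphic on $\mathbb P^1$, hence constant. Therefore
\[
Q_z=d_z\int(X^T\theta+\varphi^\al\rho_\al),
\]
with $X$ and $\varphi^\al$ independent of $z$.

It remains to remove $\varphi^\al$. The bivector $\tilde P_2$ does not contain $\rho$, so $Q_2$ has the form \eqref{Q} with $a^{\al\beta}=0$ and $Y^\al=-P_2\,\delta\varphi^\al/\delta u$. By Lemma \ref{inj}, $Y^\al=0$. Since $g_2$ is invertible, $P_2$ is injective in positive degree. Hence $\delta\varphi^\al/\delta u=0$, and $\varphi^\al=\p\chi^\al$ for some $\chi^\al$. Then $\int\varphi^\al\rho_\al=-\int\chi^\al W_\al^T\theta$, which can be absorbed into $X$.
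\end{proof}

\begin{lem}\label{cocycle}
If two deformations agree modulo $\e^k$, their difference at order $k$ is $\kappa Q_z$, where $Q_z=Q_2-zQ_1\in\cG^2_{k+1}$ is $d_z$-closed for all $z$.
\end{lem}

\begin{proof}
Fix $z$ as in Definition \ref{def}, and choose local deformations $\tilde\Pi$, $\tilde\Pi'$ with the given reductions. We show that they can be chosen to agree modulo $\e^k$.

Suppose they agree modulo $\e^j$, with $1\le j<k$. By Lemma \ref{away} their difference at order $j$ is $d_z\tilde X$ for a vector field $\tilde X$. Its class in $\cG^2$ vanishes by Lemma \ref{inj}. So the class of $\tilde X$ in $\cG^1$ is closed, and hence exact. After subtracting a coboundary from $\tilde X$, we may assume that this class is zero. Then $\tilde X$ is the sum of some $\int\chi_\al D_zt^\al$ and a vector field vanishing on $t=0$. After subtracting $d_z\int\chi_\al t^\al$, the field $\tilde X$ itself vanishes on $t=0$. The Miura transformation generated by $\pm\e^j\tilde X$ does not change the reduction, and it makes $\tilde\Pi$ and $\tilde\Pi'$ agree modulo $\e^{j+1}$.

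By induction they agree modulo $\e^k$. The difference of the reductions at order $k$ is then $\kappa Q(z)$ with $Q(z)$ closed. This difference is linear in $z$, and $\kappa$ is injective and independent of $z$. So $Q(z)$ is linear in $z$.
\end{proof}

The Miura transformation $u\mapsto u+\e^kX$ changes a deformation at order $k$ by $\pm\kappa\,d_z\int X^T\theta$. Compare any deformation with $P_z$. Lemma \ref{cocycle} and Proposition \ref{glob} remove its term of order $\e$. Lemma \ref{near}, applied at order $\e^2$, then shows that $c_i$ depends only on $u^i$.

Now take two deformations with equal central invariants. Lemma \ref{cocycle} and Proposition \ref{glob} remove their difference at the orders $k=1,2,\dots$ in turn. The composition of these Miura transformations converges $\e$-adically. The converse holds because the $c_i$ are Miura invariant. This proves the first two assertions of Theorem \ref{C}.

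\subsection{Existence}

Let germs $c_i$ be given. Let $D$ be a union of small discs centred at $0,u_0^1,\dots,u_0^n$, and define a family $\tilde\Pi(z)$, $z\in D$, of local Poisson operators as follows. Near $0$ take $\tilde\Pi(z)=\tilde P_z$. Near $u_0^i$ replace the first summand of \eqref{vir} by the Virasoro operator
\begin{equation}\label{model}
4L\p+2L_x+48c_i(z)\e^2\p^3 .
\end{equation}

We claim that Miura transformations depending holomorphically on $z$ bring this family to the form $\tilde P_z+\sum_k\e^kQ_k$, where the $Q_k$ depend neither on $z$ nor on the disc. Suppose this has been achieved below order $k$. The term $Q(z)$ of order $k$ satisfies
\[
d_zQ(z)=S,\qquad S=-\tfrac12\sum_{0<j<k}[Q_j,Q_{k-j}].
\]
Here $S$ is independent of $z$, and it is $d_z$-closed for all $z$. By Lemma \ref{away} for $\cF$, we have $S=d_zQ_-(z)$ on $\Omega$ with $Q_-=O(1/z)$. By the same lemma, $Q-Q_-=d_z(X_+-X_-)$ on $D\cap\Omega$. The element
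\[
Q-d_zX_+=Q_--d_zX_-
\]
is holomorphic on $\mathbb P^1$, so it is a constant $Q_k$. The Miura transformation generated by $\pm\e^kX_+(z)$ completes the inductive step.

We have obtained a local pencil. Its member at $z=0$ is Miura equivalent to $\tilde P_2$. After one more Miura transformation, independent of $z$, the pencil therefore has the form $\tilde P_2-z\tilde\Pi_1$. The $t$-rows and $t$-columns of $\tilde P_2$ vanish, so its Dirac reduction is $P_2-z\tilde\Pi_1^{\rm red}$. This is a deformation in the sense of Definition \ref{def}.

Near $z=u^i$, both the Miura transformations and the reduction change the determinant of the symbol by a unit. By \eqref{model}, the characteristic equation is therefore $L+12c_i(z)q^2=0$. Its root is $z=u^i+3c_i(u^i)f^iq^2+O(q^4)$, as required. Theorem \ref{C} is proved. \hfill$\square$

\section{Conclusion}\label{s8}

We have used the vertex of the affine Dynkin diagram whose removal gives $\g_0$. The hierarchy attached to any other vertex is the image of the same modified hierarchy under a Miura map \cite{DS}. At generic points these maps are invertible as series in $\e$, as observed in \cite[\S9]{DLZ}. The pencil and its invariants can thus be transported to every vertex of every affine diagram. In particular, the equation of type $A_2^{(2)}$ shown in \cite{DLZ} to have no second local structure is bihamiltonian in the sense of Definition \ref{def}, with central invariant $1/24$.

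Theorem \ref{C} has two limitations. It assumes that one member of the pencil is local, as is the case for all Drinfeld--Sokolov hierarchies. It also describes the nonlocal members as Dirac reductions. At $\e=0$ this description is automatic by Ferapontov's theorem, but we have not proved that every weakly nonlocal Poisson deformation with the same number of tails admits it.

\end{document}
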